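\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.8in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\uu}{\mathbf u}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\di}{\nabla\cdot}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tp}{\tilde p}
\newcommand{\tc}{\tilde c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\DD}{\mathsf D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

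\begin{document}

\title[Unconditional energy equality]{Unconditional energy equality for spherically symmetric compressible Navier-Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every spherically symmetric finite energy weak solution of the three-dimensional isentropic Navier-Stokes equations, with constant viscosities and $1<\gamma<3$, satisfies the energy equality. Nothing is assumed beyond the energy class. The density may vanish or be unbounded, and the flow may implode at the centre. The proof controls the entropies of the Euler system by the viscous dissipation, without any derivative of the density, and uses them to show that no energy flows into or out of the centre.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Let $\Omega$ be $\R^3$ or a ball centred at the origin, and let $0<T<\infty$. We consider the isentropic Navier-Stokes equations
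\begin{equation}\label{NS}\tag{cNS}
\begin{cases}
\pa_t\vr+\di(\vr\uu)=0,&\text{in }\Omega\times(0,T),\\
\pa_t(\vr\uu)+\di(\vr\uu\otimes\uu)+\na p=\mu\Delta\uu+(\mu+\lambda)\na(\di\uu),&\text{in }\Omega\times(0,T),
\end{cases}
\end{equation}
with $\uu=0$ on $\pa\Omega$. The pressure is $p=a\vr^\gamma$ with $a>0$, and the viscosities are constants with $\mu>0$ and $\nu:=2\mu+\lambda>0$. The energy density and the energy are
\[
\cE=\frac12\vr|\uu|^2+\frac p{\gamma-1},\qquad E(t)=\int_\Omega\cE(x,t)\,dx .
\]

\medskip
Global weak solutions for large data were constructed by P.-L. Lions \cite{Lio98} and, for $\gamma>3/2$, by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Spherically symmetric ones were obtained by Hoff \cite{Hof92} for $\gamma=1$ and by Jiang and Zhang \cite{JZ} for all $\gamma>1$. These constructions give only an energy \emph{inequality}. Whether a weak solution can lose energy by a mechanism other than viscosity is a basic question of the theory, and is the viscous counterpart of Onsager's problem \cite{Ons}.

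\medskip
For incompressible fluids, J.-L. Lions \cite{Lio60} and Shinbrot \cite{Shi} showed that equality holds if $\uu\in L^4(\Omega\times(0,T))$ or in related spaces. Criteria of this kind for \eqref{NS} begin with Yu \cite{Yu}; see also \cite{ADSW,CLWX,YWW,YWY}. Nguyen, Nguyen and Tang \cite{NNT}, whose paper is our starting point, require $\uu\in L^4$ and a density that is bounded above and below and has half a derivative. The recent criterion of Chen, Zhang, Zhang and Zheng \cite{CZZZ} allows vacuum. It requires a Shinbrot condition on $\uu$, a bounded density and $\na\sqrt\vr\in L^\infty(0,T;L^{3/2})$.

\medskip
All these results are conditional, and their hypotheses are not known to hold for weak solutions, even under spherical symmetry. In fact, smooth symmetric solutions of finite energy can implode, with the density becoming infinite at the centre. This was proved by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}, and in \cite{BCG} and \cite{SWWZ} for $\gamma=7/5$ and $\gamma=5/3$. We show that for symmetric flows no hypothesis is needed, whatever singularities occur.

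\begin{definition}\label{def}
A pair $\vr(|x|,t)\ge0$, $\uu=u(|x|,t)x/|x|$ is a \emph{symmetric weak solution} of \eqref{NS} if
\begin{itemize}
\item[(i)] $\vr\in L^\infty(0,T;L^1\cap L^\gamma)$, $\sqrt\vr\,\uu\in L^\infty(0,T;L^2)$ and $\uu\in L^2(0,T;\dot H^1_0(\Omega))$;
\item[(ii)] $\vr$ and $\vr\uu$ are weakly continuous on $[0,T)$ with values in $L^\gamma$ and $L^{2\gamma/(\gamma+1)}$;
\item[(iii)] the continuity equation holds in $\mathcal D'(\R^3\times(0,T))$ after extension by zero, and the momentum equation holds in $\mathcal D'((\Omega\setminus\{0\})\times(0,T))$.
\end{itemize}
It has \emph{finite energy} if, in addition, \eqref{EE} below holds with $\le$ for a.e.\ $t$.
\end{definition}

By (ii), $E(t)$ is defined for every $t\in[0,T)$. Every symmetric finite energy weak solution in the sense of \cite{Lio98,FNP} satisfies this definition.

\begin{theorem}\label{thm1}
Let $1<\gamma<3$. Every finite energy symmetric weak solution of \eqref{NS} satisfies
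\begin{equation}\label{EE}
E(t)+\int_0^t\!\int_\Omega\big(\mu|\na\uu|^2+(\mu+\lambda)|\di\uu|^2\big)\,dx\,ds=E(0)\qquad\forall\,t\in[0,T).
\end{equation}
\end{theorem}

Theorem \ref{thm1} is a consequence of the following estimate at the centre, which does not use the energy inequality.

\begin{theorem}\label{thm2}
Let $1<\gamma<3$ and let $(\vr,\uu)$ be a symmetric weak solution of \eqref{NS}. Then for all $0<t_1<t_2<T$,
\begin{equation}\label{flux}
\lim_{\eps\to0}\frac1\eps\int_{t_1}^{t_2}\!\int_{|x|<\eps}\Big(\vr|\uu|^3+\vr^{\frac{3\gamma-1}2}\Big)dx\,dt=0 .
\end{equation}
Moreover, the local energy equality
\begin{equation}\label{LEE}
\pa_t\cE+\di\big((\cE+p-\nu\di\uu)\uu\big)+\nu|\di\uu|^2=0
\end{equation}
holds in $\mathcal D'(\Omega\times(0,T))$, the centre included.
\end{theorem}

\begin{remark}
The energy inequality is used only at $t=0$. Between positive times, a symmetric solution in the energy class can neither lose nor gain energy anomalously. In particular, energy never concentrates at the centre. The range of $\gamma$ contains all ideal gases, for which $1<\gamma\le5/3$.
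\end{remark}

\begin{remark}
We do not settle the problem for solutions without symmetry. Our argument also leaves out $\gamma\ge3$ and dimension two.
\end{remark}

The proof has two parts. The first is inviscid. We use the weak entropies of Lions, Perthame and Tadmor \cite{LPT}. Their odd entropy, generated by $v|v|$, was used in spherical symmetry by Chen and Perepelitsa \cite{CP15}, and by Schrecker \cite{Sch} to integrate $\vr|\uu|^3$ up to the centre for an artificial viscosity. That entropy \emph{bounds} the energy flux through small spheres. To make the flux \emph{vanish}, we truncate the entropy at speeds $L|x|^{-\kappa}$. This is an integrated relative of the radius-dependent invariant regions in \cite{Tsu,HLY}. For $\gamma<3$ one can choose $\kappa$ so that focusing cannot accelerate the gas past this threshold, while slower gas carries no energy to the centre.

The second part makes these entropies available for \eqref{NS}. The viscous term acts on an entropy through $\pa_r\vr$. In one dimension this derivative is controlled, for regular data, by the estimate of Kanel' \cite{Kan}; see \cite{CP10}. In our setting it need not exist. We replace the pressure by a regularized pressure built from integrals of the effective viscous flux along particle paths. These integrals, familiar since Kazhikhov and Shelukhin \cite{KS}, are differentiable in space. The key estimate, Lemma \ref{key}, bounds their derivatives by the dissipation, at all density levels at once and with no logarithmic loss.

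\medskip
{\bf Organization.} Section \ref{s2} treats the flow away from the centre and the entropies. Section \ref{s3} proves the entropy balance on a dyadic shell. Theorems \ref{thm2} and \ref{thm1} are proved in Sections \ref{s4} and \ref{s5}.

\medskip
{\bf Notation.} Put $\theta=(\gamma-1)/2\in(0,1)$. After rescaling $x$, $t$ and $\vr$ we may assume that $\nu=1$, that $a=\theta^2/\gamma$, and that $\Omega$ is $\R^3$ or the unit ball. We write
\[
r=|x|,\quad \ee=x/r,\quad c=\vr^\theta,\quad \sigma=\di\uu=u_r+2u/r,\quad G=\sigma-p,\quad D_t=\pa_t+u\pa_r .
\]
We drop the factor $4\pi$, so that $dx=r^2dr$. Note that $|\na\uu|^2=u_r^2+2u^2/r^2$. For given $t_1<t_2$ we set $[f]=f(t_2)-f(t_1)$ and $\iint f=\int_{t_1}^{t_2}\int f\,dx\,dt$. Constants $C$ may depend on $\gamma$, $T$ and the norms in Definition \ref{def}(i).

\section{Preliminaries}\label{s2}

\subsection{The flow away from the centre}
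Let $\mathcal O$ be $(0,1]\times(0,T)$ for the ball and $(0,\infty)\times(0,T)$ for $\R^3$. Locally in $\mathcal O$ we have $u\in L^2_tH^1_r\subset L^2_tL^\infty_r$. The momentum equation reads
\begin{equation}\label{mom}
(\vr u)_t+(\vr u^2)_r+2\vr u^2/r=G_r .
\end{equation}

\begin{lemma}\label{flow}
The density is bounded on compact subsets of $\mathcal O$. Exactly one maximal trajectory $\dot X=u(X,t)$ passes through each point of $\mathcal O$. If trajectories are labelled by their position $y$ at a fixed time, then $X(y,t)$ is locally bi-Lipschitz in $y$, locally uniformly in $t$. With $\ell=X_y$ and $J=X^2\ell$,
\begin{equation}\label{lag}
D_t\ell=u_r\ell,\qquad D_tJ=\sigma J,\qquad D_t(\vr J)=0,\qquad \vr J\,D_tu=X^2\pa_yG .
\end{equation}
Finally, the integral of $G$ along trajectories over a time $\tau$ tends to $0$ with $\tau$, uniformly on compact subsets of $\mathcal O$.
\end{lemma}

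\begin{proof}
Fix $\omega_0\in C_c^\infty(1/2,1)$ with integral one, and put $\xi(r,t)=\int\omega_0(r')\int_{r'}^r\vr u\,dr''dr'$. This function is continuous and belongs to $W^{1,1}_{\rm loc}$. By \eqref{mom}, $D_t\xi=G+F$ with $F\in L^2(0,T;L^\infty_{\rm loc})$. Hence the positive continuous function $w=r^2e^{-\xi}$ satisfies
\begin{equation}\label{w}
w_t+(wu)_r=w(p-F).
\end{equation}
The mass function $m=\int_0^r\vr\,r'^2dr'$ is continuous and satisfies $D_tm=0$.

Fix $0<r_0<r_1$ and let $U(t)=\sup_{[r_0/2,2r_1]}|u|$. Choose $\delta>0$ so small that $\int U<r_0/2$ on every time interval of length $\delta$. Let $t>\delta$ and $s\in[t-\delta,t]$. Since $m_r\ge0$, the function $m$ is monotone along curves of speed $\pm U$. This gives $m(r_0/2,s)\le m(r_0,t)$ and $m(2r_1,s)\ge m(r_1,t)$.

Let $\phi\ge0$ be Lipschitz and vanish outside $(m(r_0,t),m(r_1,t))$. Then $\phi(m(\cdot,s))$ is supported in $[r_0/2,2r_1]$, and $\int\phi(m)\vr r^2dr=\|\phi\|_{L^1}$. By \eqref{w} and H\"older's inequality, $\Sigma(s)=\int w\,\phi(m)\,dr$ satisfies
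\[
\Sigma'=\int w(p-F)\phi(m)\,dr\ge C^{-1}\|\phi\|_{L^1}^\gamma\Sigma^{1-\gamma}-\|F\|_{L^\infty}\Sigma ,
\]
where $C$ now depends on $r_0,r_1$. Thus $\Sigma(t)\ge C^{-1}\delta^{1/\gamma}\|\phi\|_{L^1}$. Letting $\phi$ approach indicator functions of intervals, we see that $m(\cdot,t)$ is Lipschitz on $[r_0,r_1]$, uniformly for $t>\delta$. This is the density bound.

Now put $\hat r=\int_1^rw\,dr'$. Its $r$-derivative is positive and continuous, and \eqref{w} gives
\[
D_t\hat r=(wu)(1,t)+\int_1^rw(p-F)\,dr' .
\]
The right side is locally Lipschitz in $r$, with a constant in $L^2_t$. So in the coordinate $\hat r$ the trajectories solve a Lipschitz ODE. This gives uniqueness and the bi-Lipschitz property. Changing variables in $D_tm=0$ and \eqref{mom} gives \eqref{lag}. The last claim follows from $G=D_t\xi-F$.
\end{proof}

Enumerate the rational times, and label each maximal trajectory at the first of them at which it exists. This defines a measure $\mathfrak m$ on the set of trajectories such that
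\begin{equation}\label{dis}
dr\,dt=\ell\,dt\,d\mathfrak m,\qquad dx\,dt=J\,dt\,d\mathfrak m .
\end{equation}
From now on, \emph{time integrals and time shifts inside pointwise formulas are taken along the trajectory} through the point considered.

\begin{lemma}\label{chain}
Let $0<t_1<t_2<T$, and let $H(v,r,t)$ vanish for $r$ outside a compact subset of $(0,\infty)$. Assume that $H$ and $H_v$ are bounded at $v=0$, and that
\[
|H_{vv}|\le C,\qquad |H_{vr}|\le f+C|v|,\qquad |D_tH|\le f^2+C|u|v^2\qquad\text{with }f\in L^2_{r,t},
\]
these derivatives being continuous in $v$. For the ball assume also $H_v(0,1,t)=0$. Then, with $v=u$ and for a.e.\ $t_1,t_2$,
\begin{equation}\label{ch}
\Big[\int\vr H\,dx\Big]=\iint\big(\vr\,D_tH-G\,\di(H_v\ee)\big).
\end{equation}
For Lipschitz $\chi(r,t)$ with compact $r$-support in $(0,\infty)$, and for all $t_1,t_2\in(0,T)$,
\begin{equation}\label{loc}
\Big[\int\chi\cE\,dx\Big]+\iint\chi\sigma^2=\iint\big(\chi_t\cE+\chi_r(\cE+p-\sigma)u\big).
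\end{equation}
\end{lemma}

\begin{proof}
We work in the variables $(y,t)$ on short time intervals. There $\vr J$ is bounded and independent of $t$, $u\in L^2_tH^1_y$, and $\vr J\,\pa_tu=X^2\pa_yG\in L^2_tH^{-1}_y$. Let $u^\eps$ be the mollification of $u$ in time. Then $u^\eps\to u$ in $L^2_tH^1_y$ and $\vr J\pa_tu^\eps\to\vr J\pa_tu$ in $L^2_tH^{-1}_y$, while $\sqrt{\vr J}u^\eps$ is bounded in $L^\infty_tL^2_y$. The hypotheses imply $H_v(u^\eps)\to H_v(u)$ in $L^2_tH^1_y$ and $\vr JD_tH(u^\eps)\to\vr JD_tH(u)$ in $L^1$. So the chain rule for $u^\eps$ passes to the limit and gives \eqref{ch}.

The same computation, applied to $u^\eps-u^{\eps'}$, shows that $\sqrt{\vr J}u\in C_tL^2_y$ locally. The same is true of $J$. Taking $H=\chi v^2/2$ and using $D_t(pJ)=-(\gamma-1)p\sigma J$ gives \eqref{loc} at all times.
\end{proof}

\subsection{Entropies}
Let $\av{\cdot}$ and $\av{\cdot}_1$ be the averages over $z\in(-1,1)$ with weights $(1-z^2)^{\frac{1-\theta}{2\theta}}$ and $(1-z^2)^{\frac{1+\theta}{2\theta}}$. Integration by parts gives
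\begin{equation}\label{ibp}
\theta\av{(1-z^2)f'}=(1+\theta)\av{zf},\qquad \frac\theta\gamma\av{f'}_1=\av{zf}.
\end{equation}
For a function $\psi(v,r)$, evaluated at $v=u+cz$, we define as in \cite{LPT}
\[
\eta(c,u,r)=\av\psi,\qquad q(c,u,r)=\theta\vr c\av{z\psi}=p\av{\psi_v}_1 .
\]
By \eqref{ibp}, viewing $q$ as a function of $p$ in the last identity,
\begin{equation}\label{rel}
\eta_c=\frac\theta\gamma\,c\av{\psi_{vv}}_1,\qquad q_u=\theta\vr c\,\eta_c,\qquad \frac{\pa q}{\pa p}=\eta_u .
\end{equation}
We also set $Q^\psi=\vr u\eta+q=\vr\av{(u+\theta cz)\psi}$ and
\begin{equation}\label{Gam}
\Gamma^\psi=\vr u\eta_r+q_r+\frac2r(q-uq_u)=\vr\av{(u+\theta cz)\psi_r}+\frac{2p}r\av{\psi_v-u\psi_{vv}}_1 .
\end{equation}
Then $\Gamma^{\chi\psi}=\chi\Gamma^\psi+\chi'Q^\psi$ for $\chi=\chi(r)$. If $\psi$ has compact support in $r$, the quantity
\[
\cL(\psi)=\Big[\int\vr\eta\,dx\Big]-\iint\Gamma^\psi
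\]
would vanish for a smooth inviscid flow. It measures the effect of viscosity.

\begin{lemma}\label{odd}
For $\psi_0=\frac12v|v|$ we have $Q^{\psi_0}\ge C^{-1}\vr(|u|+c)^3$ and
$\Gamma^{\psi_0}=C\,\vr c^3r^{-1}(1-u^2/c^2)_+^{(1+3\theta)/(2\theta)}$ with $C>0$.
\end{lemma}

\begin{proof}
In $Q^{\psi_0}=\vr u\av{\psi_0}+p\av{|v|}_1$ both terms are nonnegative. The first is positive if $u\neq0$ and the second if $c>0$. The bound follows by homogeneity. Since $\pa_v\psi_0-u\,\pa_v^2\psi_0=cz\sgn(u+cz)$, the second claim is a direct integration.
\end{proof}

\begin{lemma}\label{thr}
There are $\delta\in(0,\frac18)$ and $\kappa$ with
\begin{equation}\label{kap}
\frac\theta{1+\theta}<\kappa<\kappa_0:=\frac{2\theta}{1+3\theta}<\frac12,\qquad \kappa(1-\delta)^2>(2-\kappa)\frac{\theta^2}\gamma ,
\end{equation}
such that the following holds. Let $\cS=\{|u|\le(1-\delta)c\}$, $L>0$, $K=Lr^{-\kappa}$ and $\psi^L=\frac12\sgn(v)(|v|-K)_+^2$. Then
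\[
\Gamma^{\psi^L}\ge-C\,\frac{\vr c^3}r\,\one_{\cS}\,\one_{\{2c\ge K\}} .
\]
\end{lemma}

\begin{proof}
We may assume $c>0$. Put $k=K/c$. For $M\in\R$ put $z_0=M-k$ and
\[
B_0=\av{(z_0-z)_+},\qquad B_1=-\av{z(z_0-z)_+}=\frac\theta\gamma\av{\one_{z<z_0}}_1,\qquad B_2=-\frac\theta\gamma\av{z\one_{z<z_0}}_1 .
\]
Then $0\le B_1\le\min\{B_0,\theta/\gamma\}$, $B_2\ge0$ and $B_0\ge z_0$. Treating $v<0$ and $v>0$ separately in \eqref{Gam}, we find
\[
\Gamma^{\psi^L}=\frac{\vr c^3}r\big(P(-u/c)+P(u/c)\big),\qquad P(M)=\kappa k(MB_0+\theta B_1)-2\theta(kB_1-B_2).
\]
If $z_0\le-1$ then $P=0$, so assume $z_0>-1$. If $|M|\le1-\delta$, then $k<2$ and $|P|\le C$. It remains to show that $P\ge0$ for $|M|\ge1-\delta$.

\emph{Case $M\le-1+\delta$.} Here $k<\delta$, $|M|<1$ and $B_2\ge(1-\delta)^2B_0$. Hence $P\ge2\theta((1-\delta)^2-2\delta)B_0\ge0$.

\emph{Case $z_0\ge1-\delta_1$.} Since $M>z_0$, we have $P\ge k\big(\kappa z_0^2-(2-\kappa)\theta^2/\gamma\big)$. For $\kappa\ge\theta/(1+\theta)$,
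\[
\kappa-(2-\kappa)\theta^2/\gamma=\big(\kappa(1+\theta)^2-2\theta^2\big)/\gamma\ge\theta(1-\theta)/\gamma>0 .
\]
So $P>0$ for a small $\delta_1=\delta_1(\theta)>0$. The last condition in \eqref{kap} then holds for $\delta\le\delta_1$.

\emph{Case $M\ge1-\delta$ and $z_0<1-\delta_1$.} By \eqref{ibp}, $B_2=\frac12\av{z(z+z_0)(z_0-z)_+}$. Apply the first identity in \eqref{ibp} to $f=(z_0-z)_+^2$ and to $f=(z_0-z)_+^2/(1-z)$. This gives
\begin{gather*}
(1+3\theta)B_2=\theta B_0-\gamma z_0B_1,\\
(1+\theta-z_0)B_0-\gamma B_1=(1-\theta)(1-z_0)\Big\langle\frac{(z_0-z)_+}{1-z}\Big\rangle\ge\frac{(1-\theta)\delta_1}2B_0 .
\end{gather*}
For $\kappa=\kappa_0$ we therefore have
\[
P/\kappa_0=(kM+\theta)B_0-\gamma MB_1=M\big((1+\theta-z_0)B_0-\gamma B_1\big)+(M-1)(M-\theta)B_0\ge C^{-1}M^2B_0,
\]
provided $\delta$ is small. Since $k\le M+1$, we also have $0\le\pa_\kappa P\le CM^2B_0$. Hence $P\ge0$ for $\kappa$ slightly below $\kappa_0$.
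\end{proof}

We fix $\kappa$, $\delta$ and a number $\alpha\in(1+\kappa,\frac32)$. By \eqref{kap},
\begin{equation}\label{alp}
\frac32>\alpha>1+\kappa>\frac\gamma{1+\theta}>\gamma(1-\kappa).
\end{equation}
Finally, we put
\[
j=\vr(|u|+c)^2r^{-1-\kappa}.
\]

\section{Entropy balance on a dyadic shell}\label{s3}

Let $R<1/7$ be a power of $2$ and let $[t_1-3R^\alpha,t_2+3R^\alpha]\subset(0,T)$. For $0\le i\le3$ define
\[
\cA_i=\{2^{-i}R\le r\le(4+i)R\},\qquad \cC_i=\cA_i\times[t_1-iR^\alpha,t_2+iR^\alpha].
\]

\begin{proposition}\label{prop}
There are $\beta_0>0$ and functions $b_R(t)\ge0$, with $\sum_Rb_R(t)<\infty$ for a.e.\ $t$, such that the following holds for a.e.\ $t_1,t_2$. Suppose that $\psi$ is supported in $r\in\cA_0$, that $\psi=\psi_v=0$ at $v=0$, and that $|\psi_{vv}|+R|\psi_{vvr}|\le1$. Then
\[
|\cL(\psi)|\le C\big(b_R(t_1)+b_R(t_2)+d_R\big),\qquad
d_R=R^{\beta_0}+\int_0^T\!\!\int_{\cA_3}|\na\uu|^2dx\,dt+R^{\beta_0}\int_{t_1}^{t_2}\!\!\int_{\cA_3}j\,dx\,dt .
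\]
The constant does not depend on $R$, $t_1$, $t_2$ or $\psi$.
\end{proposition}

By approximation we may assume that $\psi$ is smooth. The number $\beta_0$ will be the smallest of the positive powers of $R$ that appear below.

\subsection{Time windows}
Let $\mathcal M$ be the Hardy-Littlewood maximal operator in time. Extend $u$ by zero for $t\notin(0,T)$, and put
\[
g=R^{-\alpha}+\mathcal M\big(R^{-1}\|u\|_{L^\infty(\cA_3)}\big).
\]
Since $\|u\|_{L^\infty(\cA_3)}\le CR^{-1/2}\|\na\uu\|_{L^2(\cA_3)}$, we have
\[
R^3\int_0^{T+1}g^2dt\le C\int_0^T\!\!\int_{\cA_3}|\na\uu|^2dx\,dt+CR^{3-2\alpha}.
\]
Starting from $0$, cover $[0,T]$ by consecutive intervals $\Delta_i$ with $|\Delta_i|\int_{\Delta_i}g^2=1/100$. Set
\[
h(t)=\frac18\min_i\big(|\Delta_i|+\operatorname{dist}(t,\Delta_i)\big).
\]
Then $|h'|\le1/8$ and $h\le R^\alpha/80$ on $[0,T]$, and
$\int h^{-2}dt\le C\sum_i|\Delta_i|^{-1}\le C\int_0^{T+1}g^2dt$.
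An interval $\Delta_i$ that meets $[t-2h,t+2h]$ has length at least $6h$, so there are at most two of them. Hence, for $R^\alpha/2\le t\le T-R^\alpha/2$,
\begin{equation}\label{win}
\int_{t-2h}^{t+2h}g^2ds\le\frac1{300h},\qquad\int_{t-2h}^{t+2h}g\,ds<\frac18 .
\end{equation}
In particular, for $i\le2$ the trajectory through a point of $\cC_i$ stays in $\cC_{i+1}$ for $|s-t|\le2h(t)$.

For $r\in\cA_2$ and $R^\alpha\le t\le T-R^\alpha$ define
\[
N=C_0\Big(g+\frac1h+\sup_{0<\tau\le h}\frac1\tau\min\Big\{1,\int_{t-\tau}^{t+\tau}|\sigma|\,ds\Big\}\Big),
\]
where $C_0\ge8$ is fixed below. Then $|\sigma|\le N$ a.e. In the supremum it suffices to take windows with $\int|\sigma|\le1$, and on these $J$ is comparable to $J(t)$ by \eqref{lag}. So $J^{1/2}$ times the supremum is at most $C\mathcal M(J^{1/2}|\sigma|\one_{\cA_3})$. The maximal theorem on each trajectory and \eqref{dis} give
\begin{equation}\label{N2}
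\int_{R^\alpha}^{T-R^\alpha}\!\!\int_{\cA_2}N^2dx\,dt\le C\int_0^T\!\!\int_{\cA_3}|\na\uu|^2dx\,dt+CR^{3-2\alpha}\le Cd_R .
\end{equation}
We take $b_R(t)=\int_{\cA_0}N\,dx$, and $b_R=0$ where $N$ is undefined. Then $\int b_R\,dt\le CR^{3/2}$, so $\sum_Rb_R<\infty$ a.e.

\subsection{The regularized pressure}
Let $\zeta=\zeta_0(\tau/h(t))$, where $0\le\zeta_0\le1$ is smooth, equals $1$ on $[0,\frac14]$ and vanishes on $[\frac12,\infty)$. For $0<\tau\le h$ put
\[
Z(t,\tau)=-\int_{t-\tau}^tG\,ds,\qquad \bar D=D_t+\pa_\tau,\qquad\text{so that}\quad \bar DZ=-G=p-\sigma .
\]
With $f_1=u/r^2$ and $f_2=2u^2/r^3$, integration of the last equation in \eqref{lag} gives
\begin{equation}\label{Y}
\pa_rZ=\vr V,\qquad V=r^2Y,\qquad Y=f_1(t-\tau)-f_1(t)-\int_{t-\tau}^tf_2\,ds .
\end{equation}
It follows from this formula that
\begin{equation}\label{DV}
\bar D(u+V)=2uV/r .
\end{equation}

\begin{lemma}\label{quiet}
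Let $\Psi$ be smooth, zero on $(-\infty,1]$ and constant on $[2,\infty)$. At a.e.\ point of $\cC_2$, with $p$ and $N$ evaluated at that point,
\begin{gather}
\int_0^\infty\big|(\zeta\Psi(Z))(t',\tau)-\Psi(p\tau)\big|\frac{d\tau}{\tau^2}\le CN\qquad\text{for }t'=t\text{ and for }t'=t+\tau,\label{Q1}\\
\Big|D_t\int_0^\infty\zeta\Psi(Z)\frac{d\tau}{\tau^2}\Big|\le CN(p+N).\label{Q2}
\end{gather}
Moreover, $Z(t,\tau)>1$ implies $1/\tau\le2(p+N)$.
\end{lemma}

\begin{proof}
Let $\tau\le1/N$. Then $\zeta(t',\tau)=1$ and $\int_{t-\tau}^{t+\tau}|\sigma|\le N\tau/C_0$. Since $D_tp=-\gamma p\sigma$, for $C_0$ large we get
\[
|Z(t',\tau)-p\tau|\le\tfrac14(1+p\tau)N\tau .
\]
This gives the last claim. It also shows that $|\Psi(Z)-\Psi(p\tau)|\le CN\tau\,\one_{\{1/2\le p\tau\le3\}}$ for these $\tau$. For $\tau>1/N$ we use only that $\Psi$ is bounded. Integration gives \eqref{Q1}, and it gives the bound $CN(p+N)$ if the weight $\tau^{-2}$ is replaced by $\tau^{-3}$.

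By Lemma \ref{flow}, the integrand in \eqref{Q2} vanishes for small $\tau$, uniformly on $\cC_2$. So we may replace $D_t$ by $\bar D$ under the integral, and the derivative equals
\[
\int_0^\infty\zeta\Big((p-\sigma)\frac{\Psi'(Z)}{\tau^2}-\frac{2\Psi(Z)}{\tau^3}\Big)d\tau+O(h^{-2}).
\]
Replacing $(\zeta,Z,\sigma)$ by $(1,p\tau,0)$ costs $CN(p+N)$, by the bounds just proved for $\Psi$ and $\Psi'$. What remains is $\int\pa_\tau(\Psi(p\tau)\tau^{-2})d\tau=0$.
\end{proof}

Fix a smooth $\Phi$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, with $\Phi'>0$ on $(1,2)$. Choose $C_\Phi$ so that $C_\Phi\int\Phi^2(z)z^{-2}dz=1$. Define
\[
\tp=\frac1h+C_\Phi\int_0^\infty\zeta\,\Phi^2(Z)\frac{d\tau}{\tau^2},\qquad
\cV^2=\vr\int_0^\infty\zeta\,\Phi'(Z)V^2\frac{d\tau}{\tau^2},
\]
and let $\tc$ be the value of $c$ that corresponds to the pressure $\tp$. For fixed $R$, the function $\tp$ is bounded above and below on $\cC_0$.

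\begin{lemma}\label{reg}
Almost everywhere on $\cC_0$,
\[
|\tp-p|\le CN,\qquad |D_t\tp|\le CN(p+N),\qquad p\le C\tp,\qquad |\tc_r|\le C\cV .
\]
\end{lemma}

\begin{proof}
The first two bounds follow from Lemma \ref{quiet}. Where $p>0$ we have $D_t(1/p)=\gamma+\gamma G/p$, and so $1/p\ge\gamma\int_0^he^{-\gamma Z}d\tau$. Thus $\{\tau<h:Z\le2\}$ has measure at most $\tau_1=e^{2\gamma}/(\gamma p)$. If $2\tau_1\le h/4$, then $\Phi(Z)=1$ on half of $(0,2\tau_1)$, so $\tp\ge C^{-1}/\tau_1$. Otherwise $p\le C/h$. In both cases $p\le C\tp$.

By \eqref{Y} and the Cauchy-Schwarz inequality, $\tp_r^2\le C\vr\,\tp\,\cV^2$. Since $|\tc_r|\le\tc|\tp_r|/\tp$ and $\vr\tc^2\le C\tp$, the last bound follows.
\end{proof}

\subsection{The key estimate}

\begin{lemma}\label{key}
We have $\int_{\cC_0}\cV^2dx\,dt\le Cd_R$.
\end{lemma}

\begin{proof}
Let $0\le\chi(r,t)\le1$ equal $1$ on $\cC_0$ and vanish outside $\cC_1$. We choose it so that each $r$-derivative costs $C/R$ and the $t$-derivative costs $CR^{-\alpha}$. Write $A(t,\tau)=\zeta\Phi(Z)$. By \eqref{Y} and an integration by parts in $r$,
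\[
\int_{\cC_0}\cV^2\le CR^4\iiint\chi\zeta\,Y\pa_r\Phi(Z)\,dr\,dt\frac{d\tau}{\tau^2}
=-CR^4\iiint A\,\pa_r(\chi Y)\,dr\,dt\frac{d\tau}{\tau^2}.
\]
Here $\tau$ is bounded below on the support of $A\chi$, so all integrals converge absolutely. We use \eqref{dis} and write, on each trajectory,
\begin{align*}
-\ell\,\pa_r(\chi Y)&=\chi(t)\big((\ell\pa_rf_1)(t)-(\ell\pa_rf_1)(t-\tau)\big)+(\ell\chi_r)(t)\big(f_1(t)-f_1(t-\tau)\big)\\
&\quad+\chi(t)\int_{t-\tau}^t\ell\pa_rf_2\,ds+(\ell\chi_r)(t)\int_{t-\tau}^tf_2\,ds .
\end{align*}
Denote the four resulting contributions by $(T1),\dots,(T4)$. On $\cC_2$ define
\[
W_0=\sup_{0<\tau\le h}\frac1{2\tau R}\int_{t-\tau}^{t+\tau}|u|\,ds,\qquad
\Lambda=\int_0^h\one\{A(t',\tau)\ne0\text{ for some }t'\in[t,t+\tau]\}\frac{d\tau}\tau ,
\]
and $W=R^{-\alpha}+W_0$. Then $|u|/R\le W\le g$ a.e. If $A(t',\tau)\neq0$ and $|t'-t|\le\tau$, then $\tau\le h(t)$. So all base points below lie in $\cC_2$. By \eqref{Q1},
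\begin{equation}\label{shift}
\int|A(t,\tau)-A(t+\tau,\tau)|\frac{d\tau}{\tau^2}\le CN .
\end{equation}

\emph{Estimate of $(T1)$.} Shift $t\mapsto t+\tau$ in the second summand. The integrand becomes
\[
(\ell\pa_rf_1)(t)\big((\chi A)(t,\tau)-(\chi A)(t+\tau,\tau)\big).
\]
We have $R^4|\ell\pa_rf_1|\le CJ|\na\uu|$ and $|\chi(t)-\chi(t+\tau)|\le CW\tau$. With \eqref{shift} this gives
\[
|(T1)|\le C\int_{\cC_2}|\na\uu|(N+W\Lambda).
\]

\emph{Estimate of $(T2)$.} After the same shift the integrand is
\[
(f_1\ell\chi_r)(t)\big(A(t,\tau)-A(t+\tau,\tau)\big)-f_1(t)A(t+\tau,\tau)\int_t^{t+\tau}D_t(\ell\chi_r)\,ds .
\]
For the first part we use \eqref{shift}. For the second we use $|D_t(\ell\chi_r)|\le C\ell(|\na\uu|+R^{-\alpha})/R$. We integrate first in $t\in[s-\tau,s]$, where $\int|f_1|\,dt\le CW(s)\tau/R$, and then in $\tau$. Hence
\[
|(T2)|\le C\int_{\cC_2}(|\na\uu|+R^{-\alpha})(N+W\Lambda).
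\]

\emph{Estimate of $(T3)$.} We have $R^4|\ell\pa_rf_2|\le CJ|\na\uu|W$. Integrating first in $t\in[s,s+\tau]$ and then in $\tau$ gives $|(T3)|\le C\int_{\cC_2}|\na\uu|W\Lambda$.

\emph{Estimate of $(T4)$.} For $\tau\le1/N(t)$, the values $\ell(t)$ and $\ell(s)$ are comparable, and we argue as for $(T3)$. For $\tau>1/N(t)$ we use $\int_{t-\tau}^tf_2\,ds\le C/(Rh)$, which follows from \eqref{win}. This part is at most $C\int_{\cC_2}N/h\le C\int_{\cC_2}N^2$.

\smallskip
Collecting these bounds and using \eqref{N2}, it remains to prove that
\begin{equation}\label{WL}
\int_{\cC_2}W^2\Lambda^2dx\,dt\le Cd_R .
\end{equation}
Put $\Theta=J(t)^{-1}\int_{t-h}^{t+h}\sigma^2J\,ds$, and suppose that $A(t',\tau)\neq0$ for some $t'\in[t,t+\tau]$. Then $Z(t',\tau)>1$. If $\int_{t-\tau}^{t+\tau}|\sigma|\le\frac12$, this forces $p\tau\ge C^{-1}$. Otherwise there is a smaller centred window on which $\int|\sigma|=\frac12$. There $J$ is comparable to $J(t)$, and the Cauchy-Schwarz inequality gives $\Theta\tau\ge C^{-1}$. Therefore
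\[
\Lambda\le\log(1+Chp)+\log(1+Ch\Theta).
\]
For any $\varsigma\in(0,1]$ we have $\log^2(1+z)\le C_\varsigma z^\varsigma$. Using this with the exponents $1$, $\varsigma$ and $1/\gamma$, we get
\[
W^2\Lambda^2\le C\big(g^2h\Theta+R^{-2\alpha}(R^\alpha p)^\varsigma+R^{\alpha/\gamma}\vr W_0^2\big).
\]
By Fubini's theorem, $|h'|\le1/8$ and \eqref{win}, the first term integrates to at most $C\int_{\cC_3}\sigma^2$. By H\"older's inequality the second integrates to at most $CR^{3-2\alpha-(3-\alpha)\varsigma}$, a positive power of $R$ for small $\varsigma$. For the third we apply the maximal theorem on each trajectory, where $\vr J$ is constant. Its integral is at most
\[
CR^{\frac\alpha\gamma-2}\int_{\cC_3}\vr u^2\le CR^{\frac\alpha\gamma-1+\kappa}\int_{t_1}^{t_2}\!\!\int_{\cA_3}j+CR^{\frac\alpha\gamma+\alpha-2}.
\]
The last term comes from the two time intervals of length $3R^\alpha$ outside $[t_1,t_2]$. Both exponents are positive by \eqref{alp}. This proves \eqref{WL}.
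\end{proof}

\subsection{The corrected entropy}
The derivative of $\eta(\tc,u,r)$ contains $D_t\tc$ where the entropy balance needs $D_tc$. We exchange them by means of a corrector. Fix $0\le\omega\in C_c^\infty(1,2)$ with $\int\omega(z)z^{-2}dz=1$, and define
\[
\pi=\frac{\zeta\,\omega(Z)}{\tp\,\tau^2},\qquad \DD(v)=\eta(c,v,r)-\eta(\tc,v,r),\qquad
\mathcal F=\eta(\tc,u,r)+\int\pi\,\DD(u+V)\,d\tau .
\]
Put $n=\min\{1,N/\tp\}$, $\Pi=\int\pi\,d\tau$ and $\hat\pi=\zeta\,(\Phi^2\Phi')(Z)/(\tp\tau^2)$. Since $\omega+|\omega'|\le C\Phi^2\Phi'$, we have $\pi\le C\hat\pi$. Lemmas \ref{quiet} and \ref{reg}, \eqref{rel} and the Cauchy-Schwarz inequality give
\begin{gather}
\vr\tc^2\le C\tp,\qquad |c-\tc|\le C\tc n,\qquad |\DD|+\tc|\DD_v|+R|\DD_r|\le C\tc^2n,\label{b1}\\
\int\hat\pi\,d\tau\le C,\qquad \vr\tc\int\hat\pi|V|\,d\tau\le C\cV,\qquad |\Pi-1|\le Cn,\qquad |D_t\Pi|\le C\frac{N(p+N)}{\tp},\label{b2}\\
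|\bar D\pi|\le C\tp\,(1+N/\tp)^2\,\hat\pi+C\tp^{-1}h^{-3}\one_{\{\tau\le h\}} .\label{b3}
\end{gather}
In \eqref{b3} we used that $1/\tau\le2(p+N)$ on the support of $\hat\pi$; the last term comes from $\bar D\zeta$. In particular,
\begin{equation}\label{bd}
\vr\,|\mathcal F-\eta(c,u,r)|\le C\tp n\le CN .
\end{equation}

A tilde on $\eta$ or $q$ will denote evaluation at $(\tc,u,r)$. Lemmas \ref{reg} and \ref{key} allow us to apply \eqref{ch} to $H=\eta(\tc,v,r)$. Write $G=(G+\tp)-\tp$. By \eqref{rel},
\[
\int\big(\tp\,\di(\tilde\eta_u\ee)-\sigma\tilde q_u\big)dx=-\int\big(\tilde\eta_u\tp_r+\sigma\tilde q_u\big)dx=\int\Big(\tilde q_r+\frac2r(\tilde q-u\tilde q_u)\Big)dx .
\]
We differentiate the corrector along trajectories, replacing $D_t$ by $\bar D$ under the integral and using \eqref{DV} and $D_tc=-\theta c\sigma$. Altogether,
\begin{equation}\label{main}
\Big[\int\vr\mathcal F\,dx\Big]-\iint\Gamma^\psi=\iint\big((E1)+\dots+(E6)\big),
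\end{equation}
where
\begin{align*}
(E1)&=-(G+\tp)\,\di(\tilde\eta_u\ee),&
(E2)&=\vr u\tilde\eta_r+\tilde q_r+\frac2r(\tilde q-u\tilde q_u)-\Gamma^\psi,\\
(E3)&=\sigma\Big(\tilde q_u-\int\pi\,q_u(c,u+V,r)\,d\tau\Big),&
(E4)&=\vr u\int\pi\Big(\frac{2V}r\DD_v+\DD_r\Big)(u+V)\,d\tau,\\
(E5)&=\vr D_t\tc\,\Big(\tilde\eta_c-\int\pi\,\eta_c(\tc,u+V,r)\,d\tau\Big),&
(E6)&=\vr\int\bar D\pi\;\DD(u+V)\,d\tau .
\end{align*}

\subsection{Estimates of $(E1)$--$(E4)$}
The derivatives $\eta_{uu}$ and $\eta_{uc}$ are bounded, and $|\eta_u|+R|\eta_{ur}|\le C(|u|+c)$. Since $|G+\tp|\le CN$, Lemma \ref{reg} gives
\[
|(E1)|\le CN(|\na\uu|+\cV+\tc/R).
\]
By \eqref{rel}, the $p$-derivatives of $q$, $q_r$ and $q_u$ are $\eta_u$, $\eta_{ur}$ and $\eta_{uu}$. Together with \eqref{b1} this gives $|(E2)|\le CN(|\na\uu|+\tc/R)$.

For $(E3)$ we use $|q_u|\le Cp$, $|\tilde q_u-q_u(c,u,r)|\le CN$ and $|q_{uu}|\le C\vr c$. From \eqref{b1} and \eqref{b2} we then obtain
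\[
|(E3)|+|(E4)|\le C|\na\uu|(N+\cV).
\]

\subsection{Estimates of $(E5)$ and $(E6)$}
Suppose first that $N>\tp$. Then $|D_t\tc|\le C\tc N^2/\tp$, and $\int|\bar D\pi|\,d\tau\le CN^2/\tp$ by \eqref{b3}. The crude bounds $|\eta_c|\le C\tc$ and $|\DD|\le C\tc^2$ give $|(E5)|+|(E6)|\le CN^2$.

Suppose now that $N\le\tp$. Then $|D_t\tc|\le C\tc N$ and $|D_t\Pi|\le CN$. Hence
\[
|(E5)|\le CN\vr\tc\Big(\tc n+\int\pi|V|\,d\tau\Big)\le CN(N+\cV).
\]
Since $\int\bar D\pi\,d\tau=D_t\Pi$, we can write
\[
(E6)=\vr\,D_t\Pi\;\DD(u)+\vr\int\bar D\pi\,\big(\DD(u+V)-\DD(u)\big)d\tau .
\]
The first term is at most $CN^2$. In the second, we pair the first term of \eqref{b3} with the bound $C\tc n|V|$ for the difference, and the last term of \eqref{b3} with the bound $C\tc^2$. Thus $|(E6)|\le CN(N+\cV)$.

\subsection{Conclusion of the Proof of Proposition \ref{prop}}
It remains to bound $\tc/R$. We have $\tc\le C(c+N^{\theta/\gamma})$. Also $N^{\theta/\gamma}/R\le N$, because $N\ge R^{-\alpha}$ and $\alpha>\gamma/(1+\theta)$. Where $p\le R^{-\alpha}$ we have $c\le CN^{\theta/\gamma}$. Elsewhere $\vr\ge C^{-1}R^{-\alpha/\gamma}$. Consequently
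\[
\tc^2/R^2\le CN^2+CR^{\frac\alpha\gamma-1+\kappa}j .
\]
By \eqref{N2} and Lemma \ref{key}, the right side of \eqref{main} is at most $Cd_R$ in absolute value. By \eqref{bd}, its left side differs from $\cL(\psi)$ by at most $C(b_R(t_1)+b_R(t_2))$. \qed

\section{Proof of Theorem \ref{thm2}}\label{s4}

After enlarging the time interval, we may assume that Proposition \ref{prop} holds at $t_1,t_2$ and that $\sum_Rb_R(t_i)<\infty$. Let $R_0$ be a small power of $2$ such that the proposition applies to all $R\le R_0$. Put $\chi_\eps(r)=\min\{1,(r/\eps-1)_+\}$ and $\phi_R=\chi_R-\chi_{2R}$. For dyadic $\eps<R_0$ let
\[
\chi=\chi_\eps-\chi_{R_0}=\sum_{\eps\le R<R_0}\phi_R .
\]
For any $\psi$, the definition of $\cL$ gives
\begin{equation}\label{bal}
\iint\big(\chi\Gamma^\psi+\chi_\eps'Q^\psi\big)=\iint\chi_{R_0}'Q^\psi+\Big[\int\chi\vr\eta\,dx\Big]-\cL(\chi\psi).
\end{equation}
By Lemma \ref{flow}, $\vr(|u|+c)^3$ is integrable on compact subsets of $\mathcal O$.

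\subsection{A weighted estimate}
We claim that
\begin{equation}\label{mor}
\int_{t_1}^{t_2}\!\!\int_{r<1}\Big(j+\frac{\vr c^3}r\one_\cS\Big)dx\,dt<\infty .
\end{equation}
Take $\psi=\psi_0-vr^{-\kappa}$ in \eqref{bal}. The linear part contributes
\[
r^{-1-\kappa}\big(\kappa\vr u^2-(2-\kappa)p\big)\ \text{ to }\Gamma^\psi,\qquad -r^{-\kappa}(\vr u^2+p)\ \text{ to }Q^\psi .
\]
Outside $\cS$ the first expression is at least $C^{-1}j$, by the last inequality in \eqref{kap}. On $\cS$, Lemma \ref{odd} gives $\Gamma^{\psi_0}\ge C^{-1}\vr c^3/r$. Put $\beta=\kappa(1+3\theta)/\theta$, which is less than $2$ because $\kappa<\kappa_0$. Distinguishing whether or not $|u|+c\ge Cr^{-\kappa}$, we obtain
\[
\Gamma^\psi\ge C^{-1}\Big(j+\frac{\vr c^3}r\one_\cS\Big)-Cr^{-1-\beta},\qquad Q^\psi\ge-Cr^{-\beta}.
\]
The negative terms make a bounded contribution to \eqref{bal}, since $\beta<2$.

The boundary terms in \eqref{bal} are bounded too, because $\vr r^{-2\kappa}\le\vr^\gamma+r^{-\kappa\gamma/\theta}$ and $\kappa\gamma/\theta<2$. By the momentum equation,
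\[
\cL(-\chi vr^{-\kappa})=\iint\sigma\,\di(\chi r^{-\kappa}\ee).
\]
This is bounded uniformly in $\eps$, since $\kappa<1/2$ makes $r^{-1-\kappa}$ locally square integrable. We estimate each $\cL(\phi_R\psi_0)$ by Proposition \ref{prop}.

Let $\mathcal J(\eps)=\int_{t_1}^{t_2}\int_{\eps<r<1}j\,dx\,dt$. The shells $\cA_3$ have bounded overlap, so we have shown that
\begin{equation}\label{it}
\mathcal J(2\eps)+\int_{t_1}^{t_2}\!\!\int_{2\eps<r<1}\frac{\vr c^3}r\one_\cS\,dx\,dt\le C_1+CR_0^{\beta_0}\mathcal J(\eps/8).
\end{equation}
Here $C_1$ is independent of $\eps$, and $C$ is independent of both $\eps$ and $R_0$. Choose $R_0$ so that $CR_0^{\beta_0}\le10^{-3}$. The energy bound gives $\mathcal J(\eps)\le C\eps^{-2}$. Since $16^2<10^3$, iteration of \eqref{it} gives $\mathcal J(\eps)\le2C_1$ for small $\eps$. This proves \eqref{mor}. As a consequence,
\begin{equation}\label{sum}
\sum_{R<R_0}\big(b_R(t_1)+b_R(t_2)+d_R\big)<\infty .
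\end{equation}

\subsection{Vanishing of the flux}
For $L\ge1$ let $\psi_L=\int_1^2\psi^{lL}\,dl$, with $\psi^L$ as in Lemma \ref{thr}. Then
\[
\pa_v^2\psi_L=\sgn(v)\min\{1,(|v|r^\kappa/L-1)_+\}.
\]
So a fixed multiple of $\phi_R\psi_L$ satisfies the hypotheses of Proposition \ref{prop}, uniformly in $L$ and $R$. By \eqref{bal} and Lemma \ref{thr}, $\iint\chi_\eps'Q^{\psi_L}\le\varpi(L)$, where
\[
\varpi(L)=C\!\int_{t_1}^{t_2}\!\!\int_{r<1}\frac{\vr c^3}r\one_\cS\one_{\{2c\ge L\}}
+\iint\chi_{R_0}'|Q^{\psi_L}|+\sum_{i=1}^2\int_{r<1}\vr\,|\av{\psi_L}|(t_i)\,dx+\sum_{R<R_0}|\cL(\phi_R\psi_L)|
\]
does not depend on $\eps$.

For $r\le1$, the function $\psi_L$ vanishes on $|v|\le L$. By \eqref{mor} and dominated convergence, the first three terms tend to $0$ as $L\to\infty$, and so does each summand of the last. By Proposition \ref{prop} and \eqref{sum}, these summands are dominated by a convergent series. Hence $\varpi(L)\to0$.

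Since $|\psi_L-\psi_0|\le2Lr^{-\kappa}|v|$, Lemma \ref{odd} gives $Q^{\psi_L}\ge C^{-1}\vr(|u|+c)^3-CLrj$. Therefore
\[
\frac1\eps\int_{t_1}^{t_2}\!\!\int_{\eps<r<2\eps}\vr(|u|+c)^3dx\,dt\le C\varpi(L)+CL\int_{t_1}^{t_2}\!\!\int_{r<2\eps}j\,dx\,dt .
\]
Let $\eps\to0$, using \eqref{mor}, and then let $L\to\infty$. The left side tends to $0$. Summing over dyadic shells and recalling that $\vr c^3=\vr^{(3\gamma-1)/2}$, we obtain \eqref{flux}.

\subsection{Conclusion of the Proof of Theorem \ref{thm2}}
By averaging over rotations, it suffices to test \eqref{LEE} with a radial function $\varphi$. Apply \eqref{loc} to $\chi_\eps\varphi$. The terms that contain $\chi_\eps'$ are bounded by
\begin{equation}\label{last}
\frac C\eps\int_{t_1}^{t_2}\!\!\int_{\eps<r<2\eps}\vr(|u|+c)^3dx\,dt+C\int_{t_1}^{t_2}\!\!\int_{r<2\eps}|\na\uu|^2dx\,dt .
\end{equation}
This tends to $0$ by \eqref{flux}. The remaining terms converge by dominated convergence, and \eqref{LEE} follows. \qed

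\section{Proof of Theorem \ref{thm1}}\label{s5}

Let $0<t_1<t_2<T$ be arbitrary. Apply \eqref{loc} with $\chi=\chi_\eps-\chi_{R}$, where $R>1$ is large. For the ball the outer cut-off plays no role. For $\R^3$ we have $|u|\le Cr^{-1/2}\|\na\uu\|_{L^2}$, so the terms with $\chi_R'$ are at most
\[
CR^{-3/2}+C\int_0^T\!\!\int_{r>R}|\na\uu|^2dx\,dt,
\]
which tends to $0$ as $R\to\infty$. The terms with $\chi_\eps'$ are bounded by \eqref{last}. By monotone convergence,
\begin{equation}\label{fin}
E(t_2)+\int_{t_1}^{t_2}\!\!\int_\Omega\sigma^2dx\,dt=E(t_1).
\end{equation}

In particular, $E(0^+)$ exists. The energy is a convex function of $(\vr,\vr\uu)$, so Definition \ref{def}(ii) gives $E(0)\le E(0^+)$. The energy inequality gives $E(0^+)\le E(0)$. Hence \eqref{fin} also holds with $t_1=0$. Finally, a radial field is curl free, so $\int|\na\uu|^2dx=\int\sigma^2dx$. Since $2\mu+\lambda=1$ in our normalization, \eqref{fin} is \eqref{EE}. \qed

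\end{document}
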